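\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}

\def\A{\mathcal A}
\def\PP{\mathcal P}

\title{A nearly optimal construction of simultaneously hyperbolic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cui and Wan proved that a group acting on $l$ Gromov-hyperbolic spaces, with a hyperbolic element on each, contains an element that is hyperbolic on all of them. We determine the worst-case length of such an element up to logarithmic factors. Suppose that the joint minimal displacement of a finite set $S$ on each space is large in terms of $l$ and the hyperbolicity constant. Then some word of length $O(l\log^5 l)$ in $S$ is simultaneously hyperbolic, and so is some positive word of length $l^{1+o(1)}$. Length $\lfloor 5l/2\rfloor$ can be necessary.

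For trees it suffices that $S$ has no common fixed point on any of them. In this case the earlier bound, due to Fioravanti and Kerr, was at least exponential in $l$. As an application, the existence theorem of Cui and Wan extends to all semigroups.
\end{abstract}
\maketitle

\section{Introduction}

We study the following quantitative problem.

\begin{question}\label{Que}
Let a group generated by a finite set $S$ act on Gromov-hyperbolic spaces $X_1,\ldots,X_l$, with a hyperbolic element on each. How long is the shortest word in $S$ that is hyperbolic on every $X_i$?
\end{question}

That such a word exists is the main theorem of Cui--Wan \cite[Theorem 1.1]{CW25}. It was known earlier under extra hypotheses, by work of Clay--Uyanik \cite{CU18}, Genevois and Balasubramanya--Fern\'os; see \cite[Section 1]{CW25}. Kassel--Potrie \cite[Theorem 1.5]{KP25} obtain existence in semigroups, provided no action has a unique global fixed point at infinity. These results give no uniform bound on the length.

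For an isometry $g$ and a finite set $S$ of isometries of $X$, put
$$\tau_X(g)=\lim_{n\to\infty}\frac{d(o,g^no)}{n},\qquad L(S,X)=\inf_{x\in X}\max_{s\in S}d(x,sx).$$
The element $g$ is hyperbolic exactly when $\tau_X(g)>0$. For $l=1$ and $X$ a $\delta$-hyperbolic space, Breuillard--Fujiwara \cite{BF21} find a hyperbolic word of length at most $2$ once $L(S,X)>K\delta$, where $K$ is absolute. This extends Serre's lemma for trees. Without a displacement hypothesis there is no uniform bound, as shown by the examples of Olshanskii recalled in \cite[Section 1]{BF21}.

For general $l$, the closest earlier work is that of Fioravanti--Kerr \cite[Theorem A.1, Corollary A.2]{FK26}. For actions on trees, they find a simultaneously hyperbolic positive word whose length is bounded in terms of $l$ alone. Their construction combines two elements $g,h$ into a word $g^mh^n$, and words of this shape may need exponential length (Example \ref{Exa:exp}). They also ask whether their theorem holds for hyperbolic spaces.

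Our main result gives a nearly linear answer to Question \ref{Que}. A word is \textit{positive} if it involves no inverses.

\begin{theorem}[Theorem \ref{IntroThm:trees} + Proposition \ref{Prop:transfer}]\label{IntroThm:main}
There are an absolute constant $C$ and constants $K_l$, $l\ge3$, with the following property. Let a group $G$ act isometrically on geodesic $\delta_i$-hyperbolic spaces $X_i$, $1\le i\le l$. Let $S\subset G$ be finite, with $L(S,X_i)>K_l\delta_i$ for every $i$. Then each of the following sets contains an element that is hyperbolic on every $X_i$:
\begin{enumerate}
\item the words in $S$ of length at most $Cl\log^5l$;
\item the positive words in $S$ of length at most $l\exp(C\sqrt{\log l\,\log\log l})$;
\item if $\sharp S=2$, the positive words in $S$ of length at most $C\sqrt l\log l$.
\end{enumerate}
\end{theorem}

The powers of $l$ are optimal in all three parts. To state this precisely we turn to trees, by which we always mean $\mathbb R$-trees. An \textit{$l$-system} is a set $S$ together with isometric actions of the free group on $S$ on trees $T_1,\ldots,T_l$, such that on each $T_i$ some two elements of $S$, possibly equal, have no common fixed point. Let $N(l)$ be the least integer such that every $l$-system has a simultaneously hyperbolic word of length at most $N(l)$. Define $N^+(l)$ likewise with positive words, and $N_2^+(l)$ with positive words and $\sharp S=2$.

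\begin{theorem}[Theorems \ref{Thm:two}, \ref{Thm:positive}, \ref{Thm:polylog} + Examples \ref{Exa:lower}, \ref{Exa:two}]\label{IntroThm:trees}
There are absolute constants $c,C>0$ such that, for $l\ge3$,
\begin{gather*}
\lfloor 5l/2\rfloor\le N(l)\le Cl\log^5l,\qquad c\sqrt l\le N_2^+(l)\le C\sqrt l\log l,\\
N(l)\le N^+(l)\le l\exp\big(C\sqrt{\log l\,\log\log l}\big).
\end{gather*}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The best possible statement would be $N^+(l)=O(l)$. We can neither prove nor disprove it. We do show that linear length suffices for all but $\varepsilon l$ of the trees, for each fixed $\varepsilon>0$ (Theorem \ref{Thm:positive}).
\item The constants come from compactness arguments and are not explicit. We do not know whether $K_l$ can be taken independent of $l$ in Theorem \ref{IntroThm:main}; compare Corollary \ref{Cor:absolute}.
\item The results of \cite{CW25} on density and on contracting elements are not addressed here.
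\end{enumerate}
\end{remark}

The main ingredient is Proposition \ref{Prop:pair}. It provides one random positive word in $a,b$ that is hyperbolic with high probability on every tree, unless $a,b$ have a common fixed point or translate along a common arc in opposite directions. The second exception is easy to avoid: it affects at most one of the pairs $(wx^n,wx^{n+1})$, $n\ge0$.

Several of our tools are borrowed. Schottky families are used to produce hyperbolic elements as in \cite{AMS95,Yan19,Gou22}, limiting trees go back to Bestvina \cite{Bes88} and Paulin \cite{Pau88}, and random subproducts come from computational group theory \cite{BCFLS95}.

\subsection{Applications}

Both corollaries are proved in Subsection \ref{Subsec:transfer}. The first contains \cite[Theorem 1.1]{CW25}, which we do not use.

\begin{corollary}\label{Cor:semigroup}
Let $G$ act isometrically on geodesic $\delta_i$-hyperbolic spaces $X_i$, and let $g_i\in G$ be hyperbolic on $X_i$, for $1\le i\le l$. If $n>K_l\max_i\delta_i/\tau_{X_i}(g_i)$, then some positive word of length at most $N^+(l)$ in $g_1^n,\ldots,g_l^n$ is simultaneously hyperbolic. In particular, every subsemigroup of $G$ with a hyperbolic element on each $X_i$ contains a simultaneously hyperbolic element.
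\end{corollary}

The second extends the uniform length bound of Fioravanti--Kerr to hyperbolic spaces, under a hypothesis of the same form as for $l=1$.

\begin{corollary}\label{Cor:absolute}
There is an absolute constant $K$ such that, if $L(S,X_i)>K\delta_i$ for $1\le i\le l$, then some positive word in $S$, of length bounded in terms of $l$ alone, is simultaneously hyperbolic.
\end{corollary}

\paragraph{\textbf{Structure of the paper}}
Section \ref{Sec:one} concerns a single tree. After preliminaries in Subsections \ref{Subsec:prelim} and \ref{Subsec:Schottky}, we prove a dichotomy in Subsection \ref{Subsec:dich} and construct the random word in Subsection \ref{Subsec:pair}. Section \ref{Sec:many} proves the upper bounds of Theorem \ref{IntroThm:trees}, for positive words in Subsection \ref{Subsec:positive} and for arbitrary words in Subsection \ref{Subsec:polylog}. Section \ref{Sec:hyp} passes to hyperbolic spaces and gives the lower bounds. All implied constants are absolute, and $|w|$ denotes the length of a word $w$.

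\section{Constructions of hyperbolic elements on one tree}\label{Sec:one}

This section leads up to Proposition \ref{Prop:pair}, on which all our upper bounds rest.

\subsection{Preliminaries on trees}\label{Subsec:prelim}

Let $T$ be a tree with basepoint $o$, and write $\tau=\tau_T$. A \textit{subtree} is a convex subset, and an \textit{arc} is a compact geodesic segment of positive length. An isometry $g$ is either elliptic or hyperbolic; we write $C_g$ for its fixed subtree or its axis, respectively. The following facts are standard; see \cite[Section 1]{CM87} and \cite[Chapter I, \S6]{Ser80}.

\begin{enumerate}
\item[(T1)] For every $z\in T$ we have $\tau(g)=\max\{0,d(z,g^2z)-d(z,gz)\}$. If $g$ is elliptic, it fixes the midpoint of $[z,gz]$.
\item[(T2)] Finitely many subtrees that meet pairwise have a common point. If $C_g\cap C_h=\varnothing$, then $gh$ is hyperbolic. Hence a finite set of isometries with no common fixed point contains $g,h$ such that $g$ or $gh$ is hyperbolic.
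\item[(T3)] A nonempty closed subtree $Y$ has a unique point nearest to $o$, called its \textit{gate}. If finitely many closed subtrees contain a point $z$, then their gates lie on $[o,z]$, and the gate farthest from $o$ lies in all of them.
\end{enumerate}

\begin{defn}
An isometry $g$ \textit{pushes along} an oriented arc $J$ if $g$ is hyperbolic, $J\subset C_g$, and $g$ translates in the direction of $J$. A pair $(a,b)$ is \textit{coherent} if $a$ and $b$ push along a common oriented arc. It is \textit{opposed} if $(a^{-1},b)$ is coherent.
\end{defn}

Two lines in a tree have connected intersection, so no pair is both coherent and opposed. If $x\neq y$ and the points $x,y,gx,gy$ lie in this order on a geodesic, then $g$ pushes along $[x,y]$ and $\tau(g)=d(x,gx)$. Applying this to short subarcs gives the following.

\begin{enumerate}
\item[(T4)] If $g$ and $h$ push along $J$, then so does $gh$. If $g$ agrees on $J$ with a nontrivial translation of a line containing $J$, then $g$ pushes along $J$ in the direction of that translation, and has the same translation length.
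\end{enumerate}

Call $(a,ab)$ and $(ab,b)$ the \textit{children} of the pair $(a,b)$. Each child generates $\langle a,b\rangle$. Taking children repeatedly arranges the \textit{descendants} of $(a,b)$ in a rooted binary tree.

\begin{lemma}\label{Lem:children}
Among descendants of a pair, none of which descends from another, at most one is opposed. In particular, for any isometries $w,x$, at most one of the pairs $(wx^n,wx^{n+1})$, $n\ge0$, is opposed.
\end{lemma}

\begin{proof}
Suppose $a^{-1}$ and $ab$ push along $J$. By (T4), so does $b=a^{-1}\cdot ab$. Thus $(a,b)$ is opposed and $(ab,b)$ is coherent. Similarly, if $(ab)^{-1}$ and $b$ push along $J$, then so does $a^{-1}=b(ab)^{-1}$, and again $(a,b)$ is opposed. So the parent of an opposed pair is opposed, and no pair has two opposed children. This proves the first assertion. For the second, note that the children of $(wx^n,x)$ are $(wx^n,wx^{n+1})$ and $(wx^{n+1},x)$.
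\end{proof}

\subsection{Schottky pairs}\label{Subsec:Schottky}

A \textit{half-tree} is a nonempty closed subtree whose complement is nonempty and convex. By convexity of the complements, a line meets at most two members of a family of pairwise disjoint half-trees.

\begin{defn}
A pair of isometries $(f_0,f_1)$ is a \textit{Schottky pair} if there are four pairwise disjoint half-trees $U_0^\pm,U_1^\pm$ with $f_j(T\setminus U_j^-)\subset U_j^+$ for $j=0,1$.
\end{defn}

Write $(x\cdot y)_o$ for the Gromov product. A pair is Schottky as soon as, for some $c>0$,
\begin{equation}\label{Eq:criterion}
d(o,f_jo)>2c\ \text{ for } j=0,1,\quad\text{and}\quad (f_j^{\epsilon}o\cdot f_{j'}^{\epsilon'}o)_o<c\ \text{ for }(j,\epsilon)\neq(j',\epsilon'),
\end{equation}
where $\epsilon,\epsilon'=\pm1$. Indeed, take $U_j^\pm=\{z:(z\cdot f_j^{\pm1}o)_o\ge c\}$ and use the identity $(fz\cdot fo)_o=d(o,fo)-(z\cdot f^{-1}o)_o$.

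Let $\PP$ be a finite list of pairs of group elements, and let $r\ge1$. For each pair in $\PP$, independently choose a uniformly random positive word of length $2r$ in its two entries. Let $\Pi_r(\PP)$ be the product of these words, in the order of the list.

\begin{lemma}\label{Lem:Schottky}
Suppose that some pair in $\PP$ is a Schottky pair on $T$, and put $\Pi=\Pi_r(\PP)$. Then:
\begin{enumerate}
\item $\Pi$ is elliptic with probability at most $2^{1-r}$;
\item for any lines $A,B\subset T$, the probability that $\Pi A$ meets $B$ is at most $2^{2-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f_0,f_1)$ be the Schottky pair, and condition on the words chosen for the other pairs. Then $\Pi=g_1fg_2$, where $g_1,g_2$ are fixed and $f=f_{\phi_1}\cdots f_{\phi_r}f_{\psi_1}\cdots f_{\psi_r}$ with $\phi,\psi\in\{0,1\}^r$ independent and uniform. Put
$$V_\phi^+=f_{\phi_1}\cdots f_{\phi_{r-1}}U^+_{\phi_r},\qquad V_\psi^-=f_{\psi_r}^{-1}\cdots f_{\psi_2}^{-1}U^-_{\psi_1}.$$
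By ping-pong, each of these two families consists of $2^r$ pairwise disjoint half-trees, and $f(T\setminus V_\psi^-)\subset V_\phi^+$.

(1) The element $\Pi$ is conjugate to $\gamma=gf$, where $g=g_2g_1$. If $gV_\phi^+$ meets $V_\psi^-$, then by (T3) the gate of one of them lies in the other. A gate lies in at most one member of the other family. So this happens for at most $2\cdot2^r$ of the $4^r$ pairs $(\phi,\psi)$.

For any other pair, let $z$ be an interior point of the shortest arc joining $gV_\phi^+$ to $V_\psi^-$. Then $\gamma z\in gV_\phi^+$ and $\gamma^{-1}z\in V_\psi^-$. Hence $d(\gamma^{-1}z,\gamma z)=2d(z,\gamma z)>0$, and $\gamma$ is hyperbolic by (T1).

(2) The line $g_2A$ meets $V_\psi^-$ for at most two values of $\psi$, and $g_1^{-1}B$ meets $V_\phi^+$ for at most two values of $\phi$. Outside these values, $fg_2A$ lies in $V_\phi^+$ and so misses $g_1^{-1}B$.
\end{proof}

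\subsection{A dichotomy}\label{Subsec:dich}

Let $F$ be a free group with a fixed finite basis.

\begin{defn}
A \textit{linear model of depth $R$} for an action $F\curvearrowright T$ consists of a line $\ell\subset T$, an arc $J\subset\ell$ and a homomorphism $F\to\mathrm{Isom}(\ell)$, $g\mapsto\bar g$, with the following property. Whenever $|g|\le R$, the maps $g$ and $\bar g$ agree on $J$, and if $\bar g$ is a reflection then its center lies in $J$.
\end{defn}

By (T4), in such a model $\tau(g)=\tau(\bar g)$ whenever $|g|\le R$.

\begin{proposition}\label{Prop:dich}
Let $\A\subset F$ be a finite set generating a subgroup of finite index, and let $R\ge1$. There is a constant $D$ such that, for every action of $F$ on a tree with no global fixed point, one of the following holds:
\begin{enumerate}
\item[(a)] two nonempty products of at most $D$ elements of $\A$ form a Schottky pair;
\item[(b)] the action has a linear model of depth $R$.
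\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $F\curvearrowright T_n$ is a counterexample for $D=n$. By (T2), the basis has positive joint minimal displacement on $T_n$; rescale so that it equals $1$. Choose $o_n\in T_n$ moved at most $2$ by each basis element. Fix a nonprincipal ultrafilter, to which ``almost all $n$'' and limits in $n$ will refer. The ultralimit $(T,o)$ of $(T_n,o_n)$ is a tree on which $F$ acts, and each of its points is moved at least $1$ by some basis element.

By (T2), $F$ has a hyperbolic element on $T$, and a power of it lies in $\langle\A\rangle$. So $\A$ has no common fixed point. By (T2) again, the semigroup $\Gamma$ generated by $\A$ contains a hyperbolic element $u$. Let $u^+$ and $u^-$ be its attracting and repelling ends.

\textbf{Case (1): both $\Gamma u^+$ and $\Gamma^{-1}u^-$ are infinite.}
Choose $g_j,g_j'\in\Gamma$, $j=0,1$, so that the four ends $g_ju^+$, $g_j'^{-1}u^-$ are distinct. Put $f_j=g_ju^mg_j'$. As $m\to\infty$, we have $f_jo\to g_ju^+$ and $f_j^{-1}o\to g_j'^{-1}u^-$. Hence \eqref{Eq:criterion} holds in $T$ for suitable $c$ and $m$. These finitely many strict inequalities then hold in $T_n$ for almost all $n$. This gives (a), a contradiction.

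\textbf{Case (2): one of these two sets is finite.}
That set is permuted by $\A$, so $F$ has a finite orbit of ends. A positive power of $u$ fixes this orbit pointwise, so the orbit lies in $\{u^+,u^-\}$. Thus $F$ preserves the line $C_u$ or fixes one of its ends. In the first case let $\tilde g$ be the restriction of $g$ to $C_u$. In the second, $g$ agrees with a translation $\tilde g$ of $C_u$ on some ray toward the fixed end.

In both cases we can choose arcs $J\subset I\subset C_u$ such that, whenever $|g|\le R$:
\begin{itemize}
\item $g=\tilde g$ on $I$, and $\tilde gJ$ lies in the interior of $I$;
\item if $\tilde g$ is a reflection, its center lies in the interior of $J$.
\end{itemize}

By (T1), $u$ is hyperbolic on $T_n$ for almost all $n$. Its axes $\ell_n$ stay at bounded distance from $o_n$. Their ultralimit is a $u$-invariant line, hence equals $C_u$. Identify the lines $\ell_n$ and $C_u$ with $\mathbb R$ compatibly, so that $I$, $J$ and $\tilde g$ make sense on $\ell_n$.

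For $|g|\le R$, the action on $T_n$ sends the endpoints of $I$ to within $\varepsilon_n$ of their images under $\tilde g$, where $\varepsilon_n\to0$. In a tree, a segment whose endpoints are within $\varepsilon_n$ of a line lies in that line outside the $\varepsilon_n$-neighborhoods of its endpoints. Let $I_n$ be $I$ with the $\varepsilon_n$-neighborhoods of its endpoints removed. Then $g$ agrees on $I_n$ with an isometry $\bar g$ of $\ell_n$, and $\bar g\to\tilde g$.

So for almost all $n$ and all $|g|\le R$, we have $\bar gJ\subset I_n$, and the center of $\bar g$ lies in $J$ if $\bar g$ is a reflection. If $g$, $g'$ and $gg'$ have length at most $R$, it follows that $\overline{gg'}=\bar g\,\bar g'$ on $J$, and hence on $\ell_n$. Therefore $g\mapsto\bar g$ is the restriction of a homomorphism $F\to\mathrm{Isom}(\ell_n)$. This gives (b), again a contradiction.
\end{proof}

\subsection{A random word in two letters}\label{Subsec:pair}

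Put $\eta(a,b)=a^2b^2abab$. Identify translations of a line with real numbers. For isometries $\bar a,\bar b$ of a line, $\eta(\bar a,\bar b)$ is always a translation:
\begin{equation}\label{Eq:table}
\begin{array}{c|c|c}
\bar a&\bar b&\eta(\bar a,\bar b)\\ \hline
\text{translation }s&\text{translation }t&4(s+t)\\
\text{translation }s&\text{reflection}&2s\\
\text{reflection}&\text{translation }t&2t\\
\text{reflection}&\text{reflection}&(\bar a\bar b)^2
\end{array}
\end{equation}

\begin{proposition}\label{Prop:pair}
For each $r\ge1$ there is a random positive word $W_r(a,b)$ of length $O(r)$ with the following property. Let $a,b$ be isometries of a tree that have no common fixed point and are not opposed. Then $W_r(a,b)$ is elliptic with probability at most $2^{1-r}$.
\end{proposition}

\begin{proof}
Let $F$ be free on $a,b$, write $\eta=\eta(a,b)$, and put
$$\A_0=\{a^2,\ b^2,\ ab^2a,\ ba^2b,\ abab\},\qquad \A=\{\eta\}\cup\{\eta^2\alpha:\alpha\in\A_0\}.$$
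The kernel of $F\to(\mathbb Z/2)^2$ has Schreier generators $a^2$, $b^2$, $ab^2a^{-1}$, $abab^{-1}$ and $bab^{-1}a^{-1}=(ba^2b)(abab)^{-1}$. So it is generated by $\A_0$, and hence by $\A$. Apply Proposition \ref{Prop:dich} to $\A$ with $R=20$. Let $\PP$ list all pairs of nonempty products of at most $D$ elements of $\A$, and set $W_r=\Pi_r(\PP)$.

In case (a), Lemma \ref{Lem:Schottky}(1) gives the result. In case (b), one of $\bar a$, $\bar b$, $\bar a\bar b$ is a nontrivial translation by (T2). In the first row of \eqref{Eq:table}, $s$ and $t$ do not have opposite signs, because $(a,b)$ is not opposed. Therefore $\bar\eta\neq0$ in every row.

Each $\alpha\in\A_0$ gives a translation $\bar\alpha$ with $|\bar\alpha|\le|\bar\eta|$. Indeed, $|\bar\alpha|\le2|s+t|$ in the first row, and $\bar\alpha\in\{0,\pm\bar\eta\}$ in the other three. Thus all elements of $\A$ push along $J$ in the direction of $\bar\eta$. By (T4), every value of $W_r$ is hyperbolic.
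\end{proof}

The following consequence uses $w$ far less often than $x$, which is essential in Subsection \ref{Subsec:positive}.

\begin{corollary}\label{Cor:merge}
Let $w,x$ be positive words, possibly empty, and let $M\ge2$ be an integer. There is a random positive word of length $O\big((|w|+M|x|)\log M\big)$ that is elliptic with probability at most $2/M$ on each tree where $w$ and $x$ have no common fixed point.
\end{corollary}

\begin{proof}
Take $W_r(wx^n,wx^{n+1})$, with $n$ uniform in $\{0,\ldots,M-1\}$ and $r=\lceil\log_2M\rceil+1$. The pair generates $\langle w,x\rangle$, and by Lemma \ref{Lem:children} it is opposed with probability at most $1/M$. Now apply Proposition \ref{Prop:pair}.
\end{proof}

\section{Constructions of simultaneously hyperbolic elements on trees}\label{Sec:many}

We now prove the upper bounds in Theorem \ref{IntroThm:trees}.

\subsection{Existence of short positive words}\label{Subsec:positive}

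\begin{theorem}\label{Thm:two}
For $l\ge3$ we have $N_2^+(l)=O(\sqrt l\log l)$.
\end{theorem}

\begin{proof}
Let $S=\{a,b\}$ and $Q\ge2$. Starting from $(a,b)$, keep replacing any pair $(u,v)$ with $|u|+|v|\le Q$ by its two children. By the Euclidean algorithm, each pair of coprime positive integers occurs as $(|u|,|v|)$ for exactly one descendant. So the number of pairs at the end is at least a constant multiple of $Q^2$, and their entries have length at most $Q$.

Choose $Q=O(\sqrt l)$ so that there are more than $l$ such pairs. By Lemma \ref{Lem:children}, one of them, say $(u,v)$, is opposed on none of the trees. Since $\langle u,v\rangle=\langle a,b\rangle$, Proposition \ref{Prop:pair} applies on every tree. For $r=\lceil\log_2l\rceil+2$, a union bound shows that some value of $W_r(u,v)$ is simultaneously hyperbolic.
\end{proof}

For general $S$, we first treat a fixed proportion of the trees.

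\begin{lemma}\label{Lem:base}
There is an absolute constant $C_1$ such that every $l$-system has a positive word of length at most $C_1l$ that is hyperbolic on at least $l/24$ of the trees.
\end{lemma}

\begin{proof}
Choose $s_1,\ldots,s_k\in S$, with $k\le2l$, that have no common fixed point on any of the trees. Let $P=s_1^{e_1}\cdots s_k^{e_k}$, with $e_j\in\{0,1\}$ independent and uniform. Consider one of the trees and a point $z$ in it, and let $j$ be the last index with $s_jz\neq z$. Given the other exponents, at most one value of $e_j$ yields $Pz=z$. So $P$ fixes $z$ with probability at most $1/2$.

Let $P_1,P_2,P_3$ be independent copies of $P$. If they have a common fixed point, then by (T3) the gate of one fixed subtree is fixed by the other two elements. This has probability at most $3\cdot(1/2)^2=3/4$. Otherwise two of the three have no common fixed point, by (T2). By symmetry, $P_1$ and $P_2$ have no common fixed point with probability at least $1/12$.

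Apply Corollary \ref{Cor:merge} to $P_1,P_2$ with $M=4$. The resulting word has length $O(l)$ and is hyperbolic on each given tree with probability at least $1/24$. Taking expectations finishes the proof.
\end{proof}

For $\varepsilon>0$, let $t(\varepsilon)\in[0,\infty]$ be the least number such that, for every $l$, every $l$-system has a positive word of length at most $t(\varepsilon)l$ that is elliptic on at most $\varepsilon l$ trees. The empty word is allowed. The function $t$ is nonincreasing.

\begin{theorem}\label{Thm:positive}
The number $t(\varepsilon)$ is finite for every $\varepsilon>0$. Moreover, for $l\ge3$,
$$N^+(l)\le l\exp\big(O(\sqrt{\log l\,\log\log l})\big).$$
\end{theorem}

\begin{proof}
We begin with a recursive inequality.

\begin{claim}
There is an absolute constant $C_2$ such that, for $\varepsilon,\varepsilon'\in(0,1)$,
$$t(1.02\,\varepsilon\varepsilon')\le C_2\log\Big(\frac2{\varepsilon\varepsilon'}\Big)\Big(t(\varepsilon)+\frac{t(\varepsilon')}{\varepsilon'}\Big).$$
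\end{claim}

\begin{proof}[Proof of Claim]
We may assume that the right side is finite. Given an $l$-system, choose a positive word $w$ with $|w|\le t(\varepsilon)l$ that is elliptic on at most $\varepsilon l$ trees. Applying the definition of $t(\varepsilon')$ to those trees gives a positive word $x$ with $|x|\le t(\varepsilon')\varepsilon l$, such that $w$ and $x$ are both elliptic on at most $\varepsilon\varepsilon'l$ trees.

Apply Corollary \ref{Cor:merge} with $M=\lceil100/(\varepsilon\varepsilon')\rceil$. The resulting word has the required length. The expected number of trees on which it is elliptic is at most $\varepsilon\varepsilon'l+2l/M\le1.02\,\varepsilon\varepsilon'l$.
\end{proof}

By Lemma \ref{Lem:base}, $t(23/24)<\infty$. Since $1.02\cdot23/24<1$, repeated use of the Claim with $\varepsilon'=23/24$ shows that $t$ is finite everywhere.

For integers $s\ge1$ put $\theta(s)=\max\{1,t(2^{-s-1})\}$. The Claim gives an absolute $B\ge1$ with
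\begin{equation}\label{Eq:rec}
\theta(s+s')\le B(s+s')\big(\theta(s)+2^{s'}\theta(s')\big).
\end{equation}
Taking $s'=s$ gives $\theta(2s)\le2^{O(s)}\theta(s)$. Iterating this and using monotonicity, we get $\theta(s)\le2^{As}$ for an absolute $A$. Now take $s'=m$ in \eqref{Eq:rec}. Induction on $j$ yields
$$\theta(jm)\le(2Bjm)^j\,2^{(A+1)m}.$$
Let $s=\lceil\log_2l\rceil$, $m=\lceil\sqrt{s\log s}\,\rceil$ and $j=\lceil s/m\rceil$. Then $\log\theta(s)\le\log\theta(jm)=O(\sqrt{s\log s})$. Since $2^{-s-1}l<1$, we have $N^+(l)\le\theta(s)l$.
\end{proof}

\subsection{Existence of shorter words with inverses}\label{Subsec:polylog}

The recursion above loses a logarithmic factor at each round. When inverses are allowed, the rounds can be arranged so that their lengths add.

\begin{theorem}\label{Thm:polylog}
For $l\ge3$ we have $N(l)=O(l\log^5l)$.
\end{theorem}

Let $D$ be given by Proposition \ref{Prop:dich} for the free group of rank $3$, with $\A$ its basis and $R=32$. For a triple $\mathbf t$ of words, let $\PP(\mathbf t)$ list all pairs of nonempty positive words of length at most $D$ in the entries of $\mathbf t$. This list has bounded size. Call $\mathbf t$ \textit{Schottky on $T$} if $\PP(\mathbf t)$ contains a Schottky pair on $T$. Proposition \ref{Prop:dich} then says:

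\begin{enumerate}
\item[($*$)] If some word in $\mathbf t$ is hyperbolic on $T$, and $\mathbf t$ is not Schottky on $T$, then $\mathbf t$ has a linear model of depth $32$ on $T$.
\end{enumerate}

\begin{lemma}\label{Lem:rounds}
For every $l$-system with $l\ge3$, there are a word $h$ and triples $\mathbf t_1,\ldots,\mathbf t_k$ such that:
\begin{enumerate}
\item $k=O(\log l)$, and $h$ and all entries of the triples have length $O(l\log l)$;
\item on each tree, $h$ is hyperbolic or some $\mathbf t_j$ is Schottky.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $v_0=w_0=h_0=1$. At stage $j\ge1$ we shall choose a word $y_j$ and put
$$v_j=v_{j-1}y_j^2,\quad w_j=w_{j-1}y_j^4,\quad h_j=\eta(v_j,w_j),\quad \mathbf t_j=(v_{j-1},w_{j-1},y_j).$$
Both $h_{j-1}$ and $h_j$ are words of length at most $32$ in $\mathbf t_j$. Call a tree \textit{bad at stage $j$} if $h_j$ is elliptic on it and none of $\mathbf t_1,\ldots,\mathbf t_j$ is Schottky on it.

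Suppose that $m>0$ trees are bad at stage $j-1$. By Lemma \ref{Lem:base}, some word $x$ with $|x|\le C_1m$ is hyperbolic on at least $m/24$ of them. We take $y_j=x^n$, with $n\ge1$ to be chosen.

\begin{claim}
Let $T$ be bad at stage $j$. If $x$ is elliptic on $T$, then $T$ is bad at stage $j-1$. If $x$ is hyperbolic on $T$, then $\tau(h_{j-1})=cn\tau(x)$ for some $c\in\{4,8,24\}$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $x$ is elliptic and $T$ is not bad at stage $j-1$. Then $h_{j-1}$ is hyperbolic, so ($*$) gives a linear model for $\mathbf t_j$. As $y_j$ is elliptic, $\bar y_j^{\,2}$ is the identity. Hence $\tau(h_j)=\tau(h_{j-1})>0$, a contradiction.

Suppose that $x$ is hyperbolic. Again ($*$) gives a linear model for $\mathbf t_j$, and $\bar y_j$ is a translation by $\pm n\tau(x)$. According to the row of \eqref{Eq:table} describing $(\bar v_{j-1},\bar w_{j-1})$, the difference $\bar h_j-\bar h_{j-1}$ equals $24\bar y_j$, $4\bar y_j$, $8\bar y_j$ or $4\bar y_j$. In the last row we used $\bar v_j\bar w_j=\bar v_{j-1}\bar w_{j-1}\bar y_j^{\,2}$. Since $h_j$ is elliptic, $\bar h_j=0$, and the assertion follows.
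\end{proof}

By the Claim, a tree on which $x$ is hyperbolic is bad at stage $j$ for at most three values of $n$. Put $M=\lceil144l/m\rceil$. For some $n\le M$, at most $3l/M\le m/48$ such trees are bad at stage $j$. Fix this $n$. At most $23m/24$ trees on which $x$ is elliptic are bad at stage $j$. So at most $47m/48$ bad trees remain, and $|y_j|\le MC_1m\le145C_1l$.

After $k=O(\log l)$ stages no tree is bad, and we take $h=h_k$.
\end{proof}

It remains to deal with the trees on which some $\mathbf t_j$ is Schottky, without losing the others. We construct a commutator that is hyperbolic on these trees. Wherever else it is hyperbolic there must also be a Schottky pair, which lets us move its axis away from that of $h$.

\begin{proof}[Proof of Theorem \ref{Thm:polylog}]
Take $h$ and $\mathbf t_1,\ldots,\mathbf t_k$ from Lemma \ref{Lem:rounds}. Let $\mathcal I$ be the set of trees on which some $\mathbf t_j$ is Schottky. Put $r=\lceil\log_2l\rceil+3$, so that $2^{2-r}l<1$. Each choice below uses a union bound over at most $l$ trees.

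\textbf{Step (1): a commutator that is hyperbolic on $\mathcal I$.}
Let $\PP$ be the concatenation of the lists $\PP(\mathbf t_j)$. The random word $\Pi_r(\PP)$ has length $O(k\cdot r\cdot l\log l)=O(l\log^3l)$. By Lemma \ref{Lem:Schottky}(1), some value $p$ of it is hyperbolic on every tree in $\mathcal I$. By Lemma \ref{Lem:Schottky}(2), some value $f$ satisfies $fC_p\cap C_p=\varnothing$ on every tree in $\mathcal I$. Put
$$q=fpf^{-1},\qquad \nu=p^2q^2p^{-2}q^{-2}.$$
On a tree in $\mathcal I$, the axes $C_p$ and $C_q$ are disjoint. So $C_p$ and $q^2C_p$ project to two different points of $C_q$, and are disjoint. These lines are the axes of $p^2$ and $q^2p^{-2}q^{-2}$. Hence $\nu$ is hyperbolic by (T2).

\textbf{Step (2): separating the axes.}
Let $T$ be any of the $l$ trees on which $\nu$ is hyperbolic. The triple $\mathbf t=(p,q,1)$ has no linear model of depth $32$ on $T$: in such a model, $\bar p^2$ and $\bar q^2$ would be translations, making $\bar\nu$ trivial. By ($*$), $\mathbf t$ is Schottky on $T$.

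By Lemma \ref{Lem:Schottky}(2), some value $g$ of $\Pi_r(\PP(\mathbf t))$ satisfies $gC_\nu\cap C_h=\varnothing$ on every tree where $\nu$ and $h$ are both hyperbolic. We have $|g|=O(l\log^4l)$.

\textbf{Step (3): conclusion.}
On each tree, at least one of $h$ and $g\nu g^{-1}$ is hyperbolic, and if both are, their axes are disjoint. So on every tree they have no common fixed point and are not opposed. By Proposition \ref{Prop:pair}, some value of $W_r(h,g\nu g^{-1})$ is simultaneously hyperbolic. Its length is $O(l\log^5l)$.
\end{proof}

\section{Hyperbolic spaces and lower bounds}\label{Sec:hyp}

\subsection{From trees to hyperbolic spaces}\label{Subsec:transfer}

We call a geodesic space \textit{$\delta$-hyperbolic} if any four points satisfy
$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta.$$
Using thin triangles instead would only change $K_l$ by an absolute factor. We need the well-known inequality (see \cite{OR18})
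\begin{equation}\label{Eq:OR}
\tau_X(g)\ge d(o,g^2o)-d(o,go)-2\delta.
\end{equation}
To verify it, let $\Delta$ be the right side and assume $\Delta>0$. Put $a_n=d(o,g^no)$. The four-point condition for $o,g^{n-1}o,g^no,g^{n+1}o$ gives $\max\{a_{n-1},a_{n+1}\}\ge a_n+\Delta$. By induction, $a_{n+1}\ge a_n+\Delta$ for all $n\ge1$.

\begin{proposition}\label{Prop:transfer}
For every $l\ge1$ there is $K_l\ge1$ with the following property. Let $G$ act isometrically on geodesic $\delta_i$-hyperbolic spaces $X_i$, $1\le i\le l$, and let $S\subset G$ be finite with $L(S,X_i)>K_l\delta_i$ for all $i$. Then some word $g$ in $S$ of length at most $N(l)$ satisfies $\tau_{X_i}(g)>\delta_i$ for all $i$. The same holds for positive words with the bound $N^+(l)$, and, if $\sharp S=2$, with the bound $N_2^+(l)$.
\end{proposition}

\begin{proof}
Suppose that one of the three assertions fails for every value of $K_l$. Choose a counterexample $(S_n,X_{1,n},\ldots,X_{l,n})$ for $K_l=n$. Rescale so that $L(S_n,X_{i,n})=1$; then $\delta_{i,n}<1/n$. Choose basepoints $o_{i,n}$ moved at most $2$ by each element of $S_n$. The ultralimits $(T_i,o_i)$ are trees, and every element of $S_\infty=\prod_nS_n$ acts on each of them by an isometry.

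\begin{claim}
These data form an $l$-system.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that any two elements of $S_\infty$ have a common fixed point on $T_i$. Let $z_s$ be the gate of $C_s$ with respect to $o_i$. By (T1), $d(o_i,z_s)\le1$. Choose $s$ so that this distance is within less than $1/4$ of its supremum over $S_\infty$. For any $s'\in S_\infty$, (T3) shows that $z_s\in C_{s'}$ or $z_s\in[o_i,z_{s'}]$. In either case $d(z_s,s'z_s)<1/2$.

On the other hand, represent $z_s$ by a sequence $(z_n)$. We can choose $s_n'\in S_n$ with $d(z_n,s_n'z_n)\ge1$, and then $s'=(s_n')$ moves $z_s$ at least $1$. This is a contradiction.
\end{proof}

If $S_n=\{a_n,b_n\}$ for all $n$, then every element of $S_\infty$ acts as $(a_n)$ or as $(b_n)$, and we keep only these two. In each of the three cases we obtain a word $g$ in $S_\infty$, of the required kind and length, that is hyperbolic on every $T_i$. Its $n$-th coordinate $g_n$ is a word of the same kind and length in $S_n$. By (T1),
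$$d(o_{i,n},g_n^2o_{i,n})-d(o_{i,n},g_no_{i,n})\longrightarrow\tau_{T_i}(g)>0.$$
Since $\delta_{i,n}\to0$, inequality \eqref{Eq:OR} gives $\tau_{X_{i,n}}(g_n)>\delta_{i,n}$ for all $i$ and almost all $n$. This contradicts the choice of the counterexamples.
\end{proof}

Theorem \ref{IntroThm:main} follows from Proposition \ref{Prop:transfer} and the results of Section \ref{Sec:many}.

\begin{proof}[Proof of Corollary \ref{Cor:semigroup}]
For $S=\{g_1^n,\ldots,g_l^n\}$ we have $L(S,X_i)\ge n\tau_{X_i}(g_i)>K_l\delta_i$. Apply Proposition \ref{Prop:transfer}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:absolute}]
Take $K=K_1$. By (T2), $N^+(1)\le2$. So Proposition \ref{Prop:transfer} for one space gives positive words $g_i$ of length at most $2$ with $\tau_{X_i}(g_i)>\delta_i$. Corollary \ref{Cor:semigroup} with $n=\lceil K_l\rceil$ yields a simultaneously hyperbolic positive word of length at most $2\lceil K_l\rceil N^+(l)$.
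\end{proof}

\subsection{Lower bounds}

The first two examples complete the proof of Theorem \ref{IntroThm:trees}. They use lines, which are $0$-hyperbolic, so they satisfy the hypothesis of Theorem \ref{IntroThm:main} for any value of $K_l$.

\begin{example}\label{Exa:lower}
Let three letters $a,b,c$ act on two lines. On the first, $a$ and $b$ are distinct reflections and $c$ is trivial. On the second, $a$ is a reflection, $b$ is trivial and $c$ is a nontrivial translation. A word that is hyperbolic on both lines involves all three letters. It preserves both orientations, so $a^{\pm1}$ and $b^{\pm1}$ each occur an even number of times. Its length is therefore at least $5$.

Take $\lfloor l/2\rfloor$ copies of this system on disjoint alphabets, each acting trivially on the lines of the others. If $l$ is odd, add one more line with two new letters acting as distinct reflections. This shows that $N(l)\ge\lfloor5l/2\rfloor$.
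\end{example}

\begin{example}\label{Exa:two}
For each nonzero $(m,n)\in\mathbb Z^2$ with $|m|+|n|\le Q$, let $a$ and $b$ translate a line by $n$ and $-m$. There are $2Q(Q+1)$ such lines, and every word of length at most $Q$ acts trivially on one of them. Hence $N_2^+(l)\ge c\sqrt l$ for an absolute $c>0$, and allowing inverses does not help.
\end{example}

Our last example shows why words of the shape $g^mh^n$ cannot give a polynomial bound.

\begin{example}\label{Exa:exp}
For $1\le j<l$, let $T_j$ be the Bass--Serre tree of $\langle\alpha\rangle*\langle\beta\rangle=\mathbb Z/2^j*\mathbb Z/2$. Let $h$ act as $\alpha$, and let $g$ act as the hyperbolic element $\beta\alpha^{2^{j-1}}$. If $n\equiv2^{j-1}\pmod{2^j}$, then $g^mh^n$ acts as an involution of the dihedral group $\langle\beta,\alpha^{2^{j-1}}\rangle$, so it is elliptic on $T_j$. Let $T_l$ be a line on which $g$ is trivial and $h$ is a nontrivial translation.

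On each tree, one of $g,h$ is hyperbolic. Yet $g^mh^n$ can be simultaneously hyperbolic only if $n$ is a nonzero multiple of $2^{l-1}$. By Theorem \ref{Thm:two}, the same system has a simultaneously hyperbolic positive word of length $O(\sqrt l\log l)$.
\end{example}

\end{document}
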